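\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\N}{\mathbb N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\pto}{\overset{\mathrm p}{\longrightarrow}}
\newcommand{\dto}{\overset{\mathrm d}{\longrightarrow}}

\title[Bootstrap percolation in attachment graphs]{The threshold for bootstrap percolation in uniform and preferential attachment graphs}
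\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $r$-neighbour bootstrap percolation on random graphs in which each new vertex sends $m\ge r\ge2$ edges to older vertices. Let $p^*$ be the smallest density of randomly placed initial infections that infects all $n$ vertices.

For uniform attachment we show that the threshold is sharp: $p^*(\log n)^{r/(r-1)}$ converges in probability to an explicit constant, which is $\pi^2/(2m^2)$ when $r=2$. This closes the gap between the bounds of Acan and Pittel (2020). For preferential attachment we show that $n^\gamma p^*$ converges in distribution to a non-degenerate limit, where $n^\gamma$ is the order of the maximum degree. This settles the case $r=2$ left open by Abdullah and Fountoulakis (2018), and describes the critical window for every $r$. The proofs use the P\'olya urn representation and the method of incomplete edges by which Janson and Lo (2024) counted descendants.
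\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation, introduced in \cite{CLR}, is a basic model for an infection that needs several contacts in order to spread. Some vertices of a graph are infected at the start, and any other vertex becomes infected once it has $r$ infected neighbours. The main question is how many random initial infections are needed to infect everything. Sharp answers are known for example for the square grid \cite{Holroyd} and for $G(n,p)$ \cite{JLTV}; see \cite{AmF} for power-law graphs with independent edges. We consider graphs that grow one vertex at a time, as in \cite{BA}, and we use the sequential version of \cite{BBCS,JL}.

\begin{definition}[Attachment graphs]\label{Dgraph}
Let $m\ge2$ and $-m<\rho\le\infty$. The graph $G_1$ is an isolated vertex, labelled $1$. To obtain $G_n$ from $G_{n-1}$, add vertex $n$ and then, one after another, $m$ edges from $n$ to $[n-1]:=\{1,\dots,n-1\}$. If $\rho<\infty$, each edge picks its endpoint with probability proportional to the present degree plus $\rho$ (\emph{preferential attachment}). If $\rho=\infty$, the endpoints are independent and uniform (\emph{uniform attachment}).
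\end{definition}

\begin{definition}[Bootstrap percolation]
Let $2\le r\le m$. Give the vertices of $G_n$ independent uniform marks in $[0,1]$, and let $A_0$ be the set of vertices with mark at most $p$. These \emph{seeds} are infected. Repeatedly infect every vertex that is joined to infected vertices by at least $r$ edges; directions are ignored and parallel edges are counted separately. Let $A=A(p)$ be the final infected set, and let
\[
p^*:=\min\{p: A(p)=[n]\}.
\]
\end{definition}

The restriction $r\le m$ is natural, since vertex $n$ has degree $m$. For $\rho<\infty$ we put
\begin{equation}
\chi:=\frac{m+\rho}{2m+\rho},\qquad \gamma:=1-\chi=\frac{m}{2m+\rho}.
\end{equation}

Abdullah and Fountoulakis \cite{AF} studied preferential attachment with $r<m$, in a version that allows self-loops. They proved that everything is infected with high probability if $p\gg n^{-\gamma}$. For $r\ge3$ they proved that the infection hardly spreads if $p\ll n^{-\gamma}$, and that both outcomes have positive probability if $p$ is of order $n^{-\gamma}$. For $r=2$ their subcritical result requires in general that $p$ is smaller by a further logarithmic factor. Thus the order of the threshold and the behaviour in the critical window were left open for $r=2$, in particular for the Barab\'asi--Albert case $\rho=0$. Infections that start from the oldest vertices were studied in \cite{EGGS}.

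Acan and Pittel \cite{AP} studied uniform attachment. They showed that the infection does not reach all vertices if $p\ll(\log n)^{-r/(r-1)}$, and that it does if $p$ exceeds this quantity by a certain unbounded, sublogarithmic factor. This leaves open both the exact order of the threshold and its sharpness. We are not aware of later improvements for either model.

Our starting point is the way Janson and Lo \cite{JL}, following \cite{Janson}, count the descendants of a vertex. They condition on the beta variables in the P\'olya urn representation of \cite{BBCS}, scan the vertices from the youngest to the oldest, and leave each edge \emph{incomplete} until the scan reaches its endpoint. The scanned part then affects the rest only through the number of incomplete edges, and this number is analysed by martingales and a differential equation. The same scan applies to an infection if a vertex is required to catch $r$ edges instead of one. However, it sees only infections passed from younger to older vertices. Most of our work goes into controlling infections in the opposite direction. For this we combine incomplete edges with the device of handling one infected vertex at a time, which comes from \cite{ST,JLTV}.

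\subsection{Main results}
The parameters $m$, $\rho$ and $r$ are fixed. Define
\begin{equation}\label{pc}
c_r:=\int_0^\infty\frac{dz}{1+z^r/r!}=\frac{(r!)^{1/r}\,\pi}{r\sin(\pi/r)},
\qquad
p_c:=\Bigl(\frac{c_r}{m\log n}\Bigr)^{r/(r-1)}.
\end{equation}

\begin{theorem}\label{TU}
Let $\rho=\infty$. Then $p^*/p_c\pto1$ as $n\to\infty$. More precisely, let $p=\lambda p_c$ with $\lambda>0$ fixed.
\begin{enumerate}
\item[(i)] If $\lambda<1$, then $|A|/(np)\pto1$.
\item[(ii)] If $\lambda>1$, then $A=[n]$ w.h.p.
\end{enumerate}
If $r<m$, the same holds when parallel edges are merged into single edges.
\end{theorem}

\begin{theorem}\label{Tsub}
Let $\rho<\infty$ and $0<p=o(n^{-\gamma})$. Then $|A\setminus A_0|/(np)\pto0$.
\end{theorem}

\begin{theorem}\label{Tlim}
Let $\rho<\infty$. Then, as $n\to\infty$,
\begin{equation}\label{tlim}
n^\gamma p^*\dto\Theta,
\end{equation}
where $\Theta$, defined in \eqref{Theta}, takes values in $(0,\infty)$ and satisfies $0<\P(\Theta\le\lambda)<1$ for every $\lambda>0$.

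Moreover, let $p=\lambda n^{-\gamma}$, where $\lambda>0$ and $\P(\Theta=\lambda)=0$. Put $\zeta_n:=n$ if $r=m$ and $\chi\le1/(m+1)$, and $\zeta_n:=np$ in all other cases. Then, for every $\eps\in(0,1)$,
\begin{equation}\label{dich}
\P(A=[n])\to\P(\Theta\le\lambda),\qquad
\P\bigl(|A\setminus A_0|\le\eps\zeta_n\bigr)\to\P(\Theta>\lambda).
\end{equation}
\end{theorem}

So the threshold is sharp for uniform attachment, but not for any finite $\rho$. In both cases the infected set jumps from a vanishing fraction of the graph to the whole graph. Section~\ref{Sloop} shows that Theorems \ref{Tsub} and \ref{Tlim} hold also in the setting of \cite{AF}, with self-loops and $r<m$.

\begin{remark}
For $r=2$ and uniform attachment, \eqref{pc} reads
\[
p_c=\frac{\pi^2}{2m^2\log^2n}.
\]
The constant has the following origin. At vertex $ne^{-t}$, the mean number $y(t)$ of edges arriving from younger infected vertices roughly satisfies $y'=m(p+y^r/r!)$ with $y(0)=0$. The solution blows up at time $c_rp^{-(r-1)/r}/m$, and this equals $\log n$ when $p=p_c$.
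\end{remark}

\begin{remark}\label{Rexp}
The variable $\Theta$ is the time at which an infinite attachment graph becomes fully infected when its vertices are hit from outside by Poisson processes. If $r<m$ and $\chi\le1/(r+1)$, its law has a product form; see \eqref{explicit}.
\end{remark}

We have not studied the following questions.

\begin{problem}
For uniform attachment, find the order of the fluctuations of $p^*$. For preferential attachment, decide whether the law of $\Theta$ is always continuous.
\end{problem}

\subsection{Notation}
We write $\pto$ and $\dto$ for convergence in probability and in distribution, and w.h.p.\ for ``with probability $1-o(1)$''. The letters $c$ and $C$ stand for positive constants that do not depend on $n$ and may change from line to line. We assume that $n$ is large whenever this is convenient. An edge \emph{from} $u$ is one of the edges that were added together with $u$.

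\section{P\'olya urn representation}\label{Surn}

Let $B_1:=1$. If $\rho<\infty$, let $B_2,B_3,\dots$ be independent with
\[
B_j\sim\operatorname{Beta}\bigl(m+\rho,\,(2j-3)m+(j-1)\rho\bigr).
\]
If $\rho=\infty$, let $B_j:=1/j$. Define $S_0:=0$ and, for $k\ge1$,
\[
S_k:=\prod_{j=2}^k(1-B_j)^{-1},\qquad \phi_k:=B_kS_k=S_k-S_{k-1}.
\]
We write $\phi(U):=\sum_{v\in U}\phi_v$. For uniform attachment, $S_k=k$ and $\phi_k=1$.

The next result is trivial for $\rho=\infty$. Otherwise it is \cite[Theorem 2.1]{BBCS}, in the form given for all $\rho>-m$ in \cite[Section 2]{JL}.

\begin{theorem}[\cite{BBCS}]\label{Turn}
The graphs $G_n$ can be generated as follows. Given $(B_j)$, all edges choose their endpoints independently, and an edge from $u$ ends at $v<u$ with probability
\begin{equation}\label{land}
B_v\prod_{j=v+1}^{u-1}(1-B_j)=\frac{\phi_v}{S_{u-1}}.
\end{equation}
\end{theorem}

We call the sequence $(B_j)$ the \emph{environment}, and we let $G_\infty:=\bigcup_nG_n$. Let $m_u$ be the number of edges from $u$ to older vertices. At present $m_1=0$ and $m_u=m$ for $u\ge2$; the notation is introduced for the sake of Section~\ref{Sloop}.

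\begin{lemma}\label{Lenv}
Let $\rho<\infty$. Then the following hold a.s.
\begin{enumerate}
\item[(E1)] $S_k/k^\chi\to\sigma$ for some random $\sigma\in(0,\infty)$.
\item[(E2)] $\phi_k=o(k^{-a})$ for every $a<\gamma$.
\item[(E3)] $m_u\le m$ for all $u$, with equality outside a set of density zero, and there is a finite $L\ge1$ such that $m_u\ge r$ for all $u>L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for the moments of a beta variable gives
\begin{equation}\label{Bmom}
\E B_j=\chi/j+O(j^{-2}),\qquad \E B_j^q\le C_qj^{-q}\quad(q\ge1).
\end{equation}
Hence $\sum_j(B_j-\E B_j)$ and $\sum_jB_j^2$ converge a.s. It follows that $\log S_k-\chi\log k$ converges, which is (E1). By \eqref{Bmom} and the Borel--Cantelli lemma, $jB_j=O(j^\delta)$ for every $\delta>0$, and (E2) follows. Finally, (E3) holds with $L=1$.
\end{proof}

By (E3) and induction on the vertices,
\begin{equation}\label{forward}
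\text{if all of $[L]$ is infected, then all vertices are infected.}
\end{equation}
For uniform attachment, \eqref{forward} holds with $L=1$ for the same reason.

\section{Preliminaries}

The first lemma bounds the number of successes in an adaptive experiment in terms of the total exposure, in the spirit of Sellke's construction of epidemics \cite{Sellke}.

\begin{lemma}\label{Lcount}
Consider finitely many counters, started at $0$, and a process with a bounded number of steps. In each step at most one counter increases, and it increases by $1$. Suppose that the conditional probabilities, given the past, that counter $i$ increases always add up to at most a constant $\ell_i$. Then the final values $N_i$ satisfy, for any integers $r_i\ge0$,
\[
\P(N_i\ge r_i\text{ for all }i)\le\prod_i\frac{\ell_i^{r_i}}{r_i!}.
\]
\end{lemma}

\begin{proof}
At a given time, let $x_i\ge0$ be $\ell_i$ minus the sum of the conditional probabilities used so far. Let $j_i$ be the positive part of $r_i$ minus the present value of counter $i$. Put $M:=\prod_ix_i^{j_i}/j_i!$, with $0^0=1$. We claim that $M$ is a supermartingale.

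Let $q_i\le x_i$ be the conditional probabilities for the next step. Put $f_i:=(x_i-q_i)^{j_i}/j_i!$. Put $f_i':=(x_i-q_i)^{j_i-1}/(j_i-1)!$ if $j_i\ge1$, and $f_i':=0$ otherwise. Since at most one counter moves, the conditional mean of the next value of $M$ is at most
\[
\prod_if_i+\sum_iq_if_i'\prod_{k\ne i}f_k\le\prod_i(f_i+q_if_i')\le\prod_i\frac{x_i^{j_i}}{j_i!},
\]
where the last step uses the binomial theorem. This proves the claim. The result follows, because the final value of $M$ is $1$ on the event in question.
\end{proof}

We also need a Chernoff bound under a one-sided assumption, as in \cite{PS}.

\begin{lemma}\label{Lchern}
Let $V$ be a random subset of $[n]$ with $\P(U\subseteq V)\le\prod_{v\in U}\pi_v$ for all $U\subseteq[n]$. If $0\le w_v\le w$, $0<\eps\le1$ and $z>0$, then
\[
\P\Bigl(\sum_{v\in V}w_v\ge(1+\eps)\sum_v\pi_vw_v+z\Bigr)\le e^{-\eps z/w}.
\]
\end{lemma}

\begin{proof}
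Let $\theta:=\eps/w$, so that $e^{\theta w_v}-1\le(1+\eps)\theta w_v$. By expanding the product,
\[
\E\prod_v\bigl(1+(e^{\theta w_v}-1)\mathbf 1\{v\in V\}\bigr)\le\prod_v\bigl(1+(1+\eps)\theta w_v\pi_v\bigr).
\]
Now apply Markov's inequality.
\end{proof}

\section{Basic analysis}\label{Sbasic}

In this section we condition on the environment. We construct the infected set by a procedure that is aborted as soon as the infection becomes too large.

\subsection{The exploration}
Fix an integer $K\ge0$. We call $[K]$ the \emph{core} and the remaining vertices \emph{outer}. Fix also numbers $s_v\in(0,\frac12]$ for $K<v\le n$ and $d_v>0$ for $v\in[n]$, and let $\bar s:=\max_vs_v$.

We first reveal the seeds and the edges of $G_K$. The edges from outer vertices start out \emph{incomplete}, meaning that their endpoints have not been revealed. We maintain a set $R$ of processed vertices, initially empty. A vertex is \emph{known} if it is a seed or is joined to $R$ by at least $r$ revealed edges. We repeat the following steps.

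\begin{enumerate}
\item If all known vertices belong to $R$, finish. Otherwise select the smallest known vertex $u\notin R$. Call $u$ \emph{active} if there is an incomplete edge from $u$.
\item Abort unless the set $R':=R\cup\{u\}$ satisfies
\begin{align}
\phi(R'\cap[v-1])&\le s_vS_{v-1}&&\text{for }K<v\le n,\label{T1}\\
\sum_{w\in R'\text{ active},\ w>v}\frac1{S_{w-1}}&\le d_v&&\text{for }v\in[n].\label{T2}
\end{align}
\item Go through the incomplete edges from vertices $v>u$, and ask for each whether it ends at $u$. If it does, it becomes complete, and $v$ receives a \emph{hit from below}.
\item Reveal, one by one, the endpoints of the incomplete edges from $u$. Each endpoint receives a \emph{hit from above}.
\item Replace $R$ by $R'$.
\end{enumerate}

Let $A^*$ be the set of known vertices when the procedure finishes or aborts. Clearly $A^*\subseteq A$. After each round all edges that meet $R$ have been revealed, so $A^*=A$ if the procedure finishes. Since $R'\subseteq A^*$, we conclude that
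\begin{equation}\label{noabort}
\text{if $A^*$ satisfies \eqref{T1} and \eqref{T2} in place of $R'$, then $A=A^*$.}
\end{equation}
Here only vertices that have been selected can be active.

\subsection{The basic estimate}
For an outer vertex $v$, define
\begin{equation}\label{ab}
\alpha_v:=\frac{m\phi_vd_v}{1-\bar s},\qquad\beta_v:=\frac{ms_v}{1-\bar s}.
\end{equation}

\begin{lemma}\label{Lbasic}
For every set $U$ of outer vertices,
\begin{align}
\P(U\subseteq A^*\setminus A_0)&\le\prod_{v\in U}\frac{(\alpha_v+\beta_v)^r}{r!},\label{b1}\\
\P(U\subseteq A^*)&\le\prod_{v\in U}\Bigl(p+\frac{(\alpha_v+\beta_v)^r}{r!}\Bigr).\label{b2}
\end{align}
If $r=m$, then for every outer $v$,
\begin{equation}\label{b3}
\P(v\text{ is active and }v\notin A_0)\le\alpha_v(\alpha_v+\beta_v)^{r-1}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $A_0$. At the start of a round, all we know about an incomplete edge from $v$ is that it avoids $R$. By Theorem~\ref{Turn} and \eqref{T1}, the incomplete edges are thus conditionally independent, and one from $v$ ends at $w\in[v-1]\setminus R$ with probability
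\begin{equation}\label{cond}
\frac{\phi_w}{S_{v-1}-\phi(R\cap[v-1])}\le\frac{\phi_w}{(1-\bar s)S_{v-1}}.
\end{equation}

Give each outer vertex two counters, one for each kind of hit. Regard each question in (3) and each edge in (4) as one step. By \eqref{cond} and \eqref{T2}, the conditional probabilities of a hit at $v$ from above add up to at most $\alpha_v$. By \eqref{cond} and \eqref{T1}, those of a hit from below add up to at most $\beta_v$.

An outer vertex in $A^*\setminus A_0$ has, for some $0\le j\le r$, at least $j$ hits from above and at least $r-j$ from below. Apply Lemma~\ref{Lcount} to each choice of $j$ for the vertices of $U$, and sum. Since
\[
\sum_{j=0}^r\frac{\alpha_v^j\beta_v^{r-j}}{j!\,(r-j)!}=\frac{(\alpha_v+\beta_v)^r}{r!},
\]
this gives \eqref{b1} conditionally on $A_0$. We get \eqref{b2} by applying the conditional bound to $U\setminus A_0$ and averaging over $A_0$.

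Finally, let $r=m$. When an active vertex is selected, it has at most $r-1$ hits from below. So only the terms with $j\ge1$ are needed, and their sum is at most the right-hand side of \eqref{b3}.
\end{proof}

\section{Uniform attachment}

In this section $\rho=\infty$ and $p=\lambda p_c$. By \eqref{pc},
\begin{equation}\label{time}
\frac{c_r}{m}\,p^{-(r-1)/r}=\lambda^{-(r-1)/r}\log n.
\end{equation}
Merging parallel edges can only shrink $A$. Hence it suffices to prove Theorem~\ref{TU}(i) for the multigraph. We prove (ii) for both versions.

\subsection{Above the threshold}
Here we follow the scan of \cite{Janson,JL}.

\begin{proof}[Proof of Theorem~\ref{TU}(ii)]
\emph{Step 1. The recursion.}
Visit the vertices in the order $n,n-1,\dots,1$. Colour $k$ red if it is a seed, or if edges from at least $r$ different red vertices end at $k$. Red vertices are infected, also when parallel edges are merged.

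Let $J_k$ indicate that $k$ is red. Let $Y_k$ be the number of edges from red vertices in $(k,n]$ that end in $[k]$, and let $Z_k$ be the number of these that end at $k$. Let $\cF_k$ be generated by the seeds in $(k,n]$ and by the edges from red vertices that end in $(k,n]$. Given $\cF_k$, the $Y_k$ incomplete edges have independent uniform endpoints in $[k]$. Thus $Z_k\sim\Bin(Y_k,1/k)$ conditionally, and
\[
Y_n=0,\qquad Y_{k-1}=Y_k-Z_k+mJ_k\quad(k\ge2).
\]
Put $W_k:=Y_k/k$. Then
\begin{equation}\label{drift}
\E(W_{k-1}\mid\cF_k)=W_k+\frac{m\E(J_k\mid\cF_k)}{k-1},\qquad
\Var(W_{k-1}\mid\cF_k)\le\frac{2W_k+2m^2}{(k-1)^2}.
\end{equation}

Define
\[
g(y):=m\bigl(p+(1-p)\P(\Po(y)\ge r)\bigr).
\]
Then $mp\le g\le m$, and $g$ is Lipschitz with constant $m$. The total variation distance between $\Bin(Y_k,1/k)$ and $\Po(W_k)$ is at most $W_k/k$. The conditional probability that two of the $Z_k$ edges come from the same vertex is at most $mW_k/k$. Therefore
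\begin{equation}\label{Jk}
m\E(J_k\mid\cF_k)=g(W_k)+O(W_k/k).
\end{equation}

\emph{Step 2. The differential equation.}
Choose $\delta>0$ with $1-\delta>\lambda^{-(r-1)/r}$, and let $k_0:=\lceil n^\delta\rceil$. Fix $M\ge1$. Stop the scan at the first (that is, largest) index $k_1$ with $W_{k_1}\ge M$ or $k_1=k_0$. Let
\[
a_k:=\sum_{j=k+1}^n\frac{g(W_j)}{j-1}.
\]
By \eqref{drift}, the martingale part of the stopped process $W$ has variance $O(1/k_0)$. By \eqref{Jk}, its predictable part is $a_k+O(1/k_0)$. Doob's inequality shows that w.h.p.
\begin{equation}\label{close}
|W_k-a_k|\le n^{-\delta/3}\qquad(k_1\le k\le n).
\end{equation}

Assume \eqref{close}, and let $k>k_1$. Every $y\in[a_k,a_{k-1}]$ is within $O(n^{-\delta/3})$ of $W_k$. As $g\ge mp\gg n^{-\delta/3}$, we have $g(y)=(1+o(1))g(W_k)$ uniformly, and so
\[
\int_{a_k}^{a_{k-1}}\frac{dy}{g(y)}=\frac{1+o(1)}{k-1}.
\]
If $W_{k_1}<M$, then $k_1=k_0$ and $a_{k_1}\le M+1$. Summing over $k$ then gives
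\begin{equation}\label{contra}
\int_0^{M+1}\frac{dy}{g(y)}\ge(1-\delta-o(1))\log n.
\end{equation}

On the other hand, $\P(\Po(y)\ge r)\sim y^r/r!$ as $y\to0$, and this probability is at least $e^{-M-1}y^r/r!$ for $y\le M+1$. Substitute $y=p^{1/r}z$ and use dominated convergence. This shows that the integral in \eqref{contra} is asymptotic to \eqref{time}, which contradicts the choice of $\delta$. Hence $W_{k_1}\ge M$ w.h.p.

\emph{Step 3. Conclusion.}
When $W_{k_1}\ge M$, at least $Mk_1/m$ different red vertices have an incomplete edge. Take one such edge from each. A fixed vertex $v$ catches each of them independently with probability $1/k_1$, and hence
\[
\limsup_{n\to\infty}\P(v\notin A)\le\P(\Po(M/m)<r).
\]
Since $M$ is arbitrary, every fixed vertex is infected w.h.p. For the multigraph, the result follows from \eqref{forward}.

Suppose that parallel edges are merged and $r<m$. The probability that $v$ has fewer than $m-1$ different older neighbours is $O(v^{-2})$. So, with probability $1-O(1/\ell)$, all $v>\ell$ have at least $r$ different older neighbours. On this event $[\ell]\subseteq A$ implies $A=[n]$. Now let $\ell\to\infty$.
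\end{proof}

\subsection{Below the threshold}

\begin{proof}[Proof of Theorem~\ref{TU}(i)]
\emph{Step 1. The parameters.}
Choose $\eps\in(0,1)$ with $1+\eps<\lambda^{-(r-1)/r}$. Let $y_0:=p^{2/3}$ and $s:=p^{3/4}$, so that
\[
p\ll s\ll y_0\ll p^{1/r}.
\]
Let $y(t)$ solve
\[
y'=m(1+\eps)\bigl(p+y^r/r!\bigr),\qquad y(0)=y_0.
\]
For fixed $M$, the time at which $y$ reaches $Mp^{1/r}$ is asymptotic to
\[
\frac{p^{-(r-1)/r}}{m(1+\eps)}\int_0^M\frac{dz}{1+z^r/r!}.
\]
By \eqref{time}, this time exceeds $1+\log n$ if $M$ is a large enough constant. Hence, for $0\le t\le1+\log n$,
\begin{equation}\label{ybd}
y(t)\le Cp^{1/r}\qquad\text{and}\qquad y(t)\le y_0+Cpt.
\end{equation}

Let $t_v:=\sum_{u=v+1}^n1/(u-1)\le1+\log(n/v)$. Run the exploration with
\[
K=0,\qquad s_v=s,\qquad d_v=(1-s)y(t_v)/m-s.
\]
Then $\alpha_v+\beta_v=y(t_v)$. So \eqref{b2} holds with factors $\pi_v:=p+y(t_v)^r/r!\le Cp$.

\emph{Step 2. Condition \eqref{T1}.}
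The probability that $|A^*\cap[\lfloor j/s\rfloor]|\ge j$ for some $j\ge1$ is at most
\[
\sum_{j\ge1}\binom{\lfloor j/s\rfloor}{j}(Cp)^j\le\sum_{j\ge1}(eCp/s)^j=o(1).
\]
Thus w.h.p.\ $|A^*\cap[k]|\le sk$ for every $k$, which is \eqref{T1}, and $A^*$ contains no vertex $u\le1/s$.

\emph{Step 3. Condition \eqref{T2}.}
Define
\[
X_v:=\sum_{u\in A^*,\ u>\max(v,1/s)}\frac1{u-1},\qquad\mu_v:=\sum_{u=v+1}^n\frac{\pi_u}{u-1}.
\]
Since $y'$ is increasing,
\[
m(1+\eps)\mu_v=\sum_{u=v+1}^n(t_{u-1}-t_u)\,y'(t_u)\le y(t_v)-y_0.
\]
It follows that
\begin{equation}\label{dv}
d_v\ge(1+\eps/2)\mu_v+y_0/(2m).
\end{equation}
The terms of $X_v$ are at most $2s$, so Lemma~\ref{Lchern} gives
\[
\P\bigl(X_v\ge(1+\eps/2)\mu_v+y_0/(4m)\bigr)\le e^{-cy_0/s}\le\exp\bigl(-c(\log n)^{1/12}\bigr).
\]
Hence w.h.p.\ this event fails for all $v$ that are powers of $2$. If $v'\le v<2v'$, then $X_v\le X_{v'}$ and $\mu_{v'}\le\mu_v+Cp=\mu_v+o(y_0)$. By \eqref{dv}, w.h.p.\ $X_v\le d_v$ for all $v$. Together with Step 2, this gives \eqref{T2}.

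\emph{Step 4. Conclusion.}
By \eqref{noabort}, $A=A^*$ w.h.p. By \eqref{b1} and \eqref{ybd},
\[
\E|A^*\setminus A_0|\le C\sum_{v=1}^n\bigl(y_0^r+p^r(1+\log(n/v))^r\bigr)=O(np^{4/3}).
\]
Since $|A_0|/(np)\pto1$, this proves (i). The statement about $p^*$ follows from (i) and (ii).
\end{proof}

\section{Preferential attachment below the threshold}\label{Ssub}

From now on $\rho<\infty$. Until further notice we fix an environment that satisfies (E1)--(E3). All probabilities are conditional on it, and constants may depend on it. By (E1),
\begin{equation}\label{Sbd}
ck^\chi\le S_k\le Ck^\chi,\qquad\sum_{k\le v<2k}B_v\le C\qquad(k\ge1),
\end{equation}
where the second bound uses $B_v\le\log(S_v/S_{v-1})$ for $v\ge2$.

We run the exploration with
\begin{equation}\label{par}
s_v=\kappa v^{-a},\qquad d_v=d,
\end{equation}
where $0<a<\gamma$. We assume that, for some constant $C_0$,
\begin{equation}\label{ass}
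s_{K+1}\le\tfrac12,\qquad d\phi_v\le C_0s_v\quad(v>K).
\end{equation}
Let $V^*$ be the set of outer vertices in $A^*\setminus A_0$, and define
\[
X:=\sum_{v\in V^*\text{ active}}\frac1{S_{v-1}},\qquad X':=\sum_{v\in V^*}\frac{B_v}{s_v}.
\]

\begin{lemma}\label{Lest}
The following bounds hold, with constants that may depend on $a$ and $C_0$ but not on $n$, $p$, $K$, $\kappa$ or $d$:
\begin{gather}
\E|V^*|\le C\sum_{v=K+1}^ns_v^r,\qquad\E X'\le Cs_{K+1}^{r-1},\label{e1}\\
\E X\le C\kappa^r(K+1)^{\gamma-ar}\quad\text{if }ar>\gamma,\qquad
\E X\le Cd\,s_{K+1}^{r-1}\quad\text{if }r=m,\label{e2}\\
\P\bigl(\phi(A_0\cap[v-1])>\tfrac12s_vS_{v-1}\text{ for some }v\in(K,n]\bigr)\le Cpn^a/\kappa.\label{e3}
\end{gather}
Furthermore, if $a<\chi$, then for all $v>K$,
\begin{equation}\label{e4}
\phi\bigl((A^*\setminus A_0)\cap[v-1]\bigr)\le Cs_vS_{v-1}\Bigl(X'+\frac{\phi(A^*\cap[K])}{\kappa(K+1)^{\chi-a}}\Bigr).
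\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ab} and \eqref{ass}, $\alpha_v+\beta_v\le Cs_v$. So \eqref{b1} gives $\P(v\in V^*)\le Cs_v^r$. Splitting into dyadic blocks and using \eqref{Sbd}, we also have
\[
\sum_{v>K}B_vs_v^{r-1}\le Cs_{K+1}^{r-1}.
\]
This gives \eqref{e1}. The first bound in \eqref{e2} follows by summing $s_v^rv^{-\chi}$. For the second, use \eqref{b3} together with $\alpha_v/S_{v-1}\le CdB_v$.

For $v\ge2$ we have $s_vS_{v-1}\ge c\kappa v^{\chi-a}$. Since $\E\phi(A_0\cap[k])=pS_k$, Markov's inequality shows that the event in \eqref{e3} occurs for some $v\in(2^j,2^{j+1}]$ with probability at most $Cp2^{ja}/\kappa$. Summing over $j$ proves \eqref{e3}.

Finally, let $a<\chi$. For $u\in V^*$ with $u<v$,
\[
\phi_u=B_uS_u\le C\frac{B_u}{s_u}\kappa u^{\chi-a}\le C\frac{B_u}{s_u}s_vS_{v-1}.
\]
Also $s_vS_{v-1}\ge c\kappa(K+1)^{\chi-a}$ if $v>K\ge1$. These two bounds give \eqref{e4}.
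\end{proof}

We note for later use that
\begin{equation}\label{cases}
\chi\le\gamma/r\iff(r+1)\chi\le1\implies r\gamma\ge\frac{r^2}{r+1}>1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tsub}]
Let $\lambda_n:=pn^\gamma\to0$. Take $K=0$ and $\kappa=d=\lambda_n^{2/3}$. If $\chi>\gamma/r$, choose $a$ with $\gamma/r<a<\min(\chi,\gamma)$. Otherwise choose $a$ with $1/r<a<\gamma$, which is possible by \eqref{cases}. In both cases $ar>\gamma$, and \eqref{ass} holds by (E2).

The seeds contribute on average at most $Cpn^\gamma=o(d)$ to the sum in \eqref{T2}. The bound in \eqref{e3} tends to $0$. So w.h.p.\ the seeds use at most half of what \eqref{T1} and \eqref{T2} allow.

If $\chi>\gamma/r$, then \eqref{e1} and \eqref{e2} give $\E X'=o(1)$ and $\E X=o(d)$. By \eqref{e4}, w.h.p.\ $A^*$ satisfies \eqref{T1} and \eqref{T2}. If $\chi\le\gamma/r$, then $ar>1$ and $\E|V^*|\le C\kappa^r\to0$. Then $A^*=A_0$ w.h.p., and we reach the same conclusion.

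By \eqref{noabort}, w.h.p.\ $A\setminus A_0=V^*$. Moreover,
\[
\E|V^*|\le C\lambda_n^{4/3}\bigl(n^{1-ar}+\log n\bigr)=o(\lambda_nn^\chi)=o(np).
\]
This proves the theorem for almost every environment. The unconditional statement follows by dominated convergence.
\end{proof}

\section{The critical window}\label{Swin}

\subsection{The limit process}
Given the environment, let $\xi_1,\xi_2,\dots$ be Poisson processes, where $\xi_v$ has rate $\phi_v$. They are independent of each other and of the edges of $G_\infty$. We think of $\xi_v(t)$ as a number of edges that reach $v$ from infected vertices very far away.

Fix $t\ge0$. Start with no infected vertices in $G_\infty$, and repeatedly infect every $v$ for which $\xi_v(t)$ plus the number of edges joining $v$ to infected vertices is at least $r$. Let $D(t)$ be the set of vertices that are eventually infected. Define $D_K(t)\subseteq[K]$ in the same way, using only $G_K$. Each infection has finitely many causes, so $D_K(t)$ increases to $D(t)$ as $K\to\infty$. We set
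\begin{equation}\label{Theta}
\tau:=\inf\{t:D(t)=\N\},\qquad\Theta:=\frac{\gamma\sigma\tau}{m}.
\end{equation}
As in \eqref{forward}, $D(t)=\N$ if and only if $[L]\subseteq D(t)$. In particular, $\tau$ is at most the first time at which $\xi_1,\dots,\xi_L$ have all reached $r$. Thus $\tau<\infty$ a.s., and $\P(\tau<t)>0$ for every $t>0$.

The next lemma shows that an infection which misses one vertex must be very sparse. Let
\[
b:=\gamma/r\quad\text{if }r<m,\qquad b:=0\quad\text{if }r=m.
\]

\begin{lemma}\label{Lsparse}
Fix $t>0$ and let $H_K:=\phi(D_K(t))$. Almost surely on the event $\{D(t)\ne\N\}$, the following hold.
\begin{enumerate}
\item[(i)] If $b<\chi$, then $H_K=o(K^{\chi-b})$ as $K\to\infty$.
\item[(ii)] If $b\ge\chi$, then $D(t)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex outside $D(t)$ has fewer than $r$ edges to $D(t)$. Hence $\{D(t)\neq\N\}$ is the union over $v$ and $j$ of the events
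\[
\mathcal E_{v,j}:=\{v\notin D(t),\text{ and $v$ has no neighbour $u>j$ in }D(t)\}.
\]
Fix $v$ and $j$, and let $K\ge\max(v,j,L)$. Let $\cG_K$ be generated by $G_K$ and $\xi_1,\dots,\xi_K$. Call a vertex $u>K$ with $m_u=m$ a \emph{helper} if the last edge from $u$ ends at $v$, and in addition
\begin{itemize}
\item when $r<m$: the first $r$ edges from $u$ end in $D_K(t)$;
\item when $r=m$: the first $r-1$ edges from $u$ end in $D_K(t)$, and $\xi_u(t)\ge1$.
\end{itemize}
A helper belongs to $D(t)$, so its existence rules out $\mathcal E_{v,j}$. Given $\cG_K$, different vertices are helpers independently. Thus
\[
\P(\mathcal E_{v,j}\mid\cG_K)\le e^{-h_K},
\]
where $h_K$ is the conditional mean number of helpers. By L\'evy's zero--one law, the left-hand side tends to $1$ a.s.\ on $\mathcal E_{v,j}$. So $h_K\to0$ a.s.\ on this event.

Let $r<m$. By \eqref{land} and \eqref{Sbd},
\[
h_K\ge c\phi_vH_K^r\sum_{u>K,\ m_u=m}u^{-(r+1)\chi}.
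\]
If $b\ge\chi$, the sum diverges by \eqref{cases} and (E3). Then $H_K=0$ for all large $K$, which proves (ii). If $b<\chi$, the sum is at least $cK^{1-(r+1)\chi}=cK^{-r(\chi-b)}$ for large $K$, and (i) follows.

Let $r=m$. For large $K$ and $u>K$, (E2) gives $\P(\xi_u(t)\ge1)\ge t\phi_u/2$. Summing over $K<u\le2K$, we obtain
\[
h_K\ge\frac t2\,\phi_v\Bigl(\frac{H_K}{S_{2K}}\Bigr)^{r-1}\frac{S_{2K}-S_K}{S_{2K}}.
\]
The last factor tends to $1-2^{-\chi}>0$ by (E1), and (i) follows again.
\end{proof}

\subsection{Complete infection}
For the next two lemmas, fix $\lambda>0$ and let
\[
p=\lambda n^{-\gamma},\qquad t:=\frac{m\lambda}{\gamma\sigma}.
\]
Thus $\tau<t$ is equivalent to $\Theta<\lambda$, and $\tau>t$ to $\Theta>\lambda$. By (E1) and (E3), as $n\to\infty$,
\begin{equation}\label{sums}
p\sum_{u=2}^n\frac m{S_{u-1}}\to t,\qquad
p\sum_{u=2}^n\frac{m_u}{S_{u-1}}\to t,\qquad
p\sum_{u=2}^n\frac1{S_{u-1}^2}\to0.
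\end{equation}

\begin{lemma}\label{Llow}
We have $\liminf_{n\to\infty}\P(A=[n])\ge\P(\tau<t)$.
\end{lemma}

\begin{proof}
Fix $K\ge L$. For $v\in[K]$, count the edges from seeds in $(K,n]$ that end at $v$. These counts are independent of $G_K$. Different vertices $u$ contribute independently, each with probability at most $p$. By \eqref{land} and \eqref{sums}, the mean of the count at $v$ tends to $t\phi_v$, and w.h.p.\ no seed sends two edges to $[K]$. So the counts converge jointly in distribution to $(\xi_v(t))_{v\le K}$. By \eqref{forward},
\[
\liminf_{n\to\infty}\P(A=[n])\ge\P\bigl([L]\subseteq D_K(t)\bigr).
\]
As $K\to\infty$, the right-hand side tends to $\P(D(t)=\N)\ge\P(\tau<t)$.
\end{proof}

\subsection{Small outbreaks}
We now show that the outer vertices affect the core in essentially the same way as the processes $\xi_v$ do.

\begin{lemma}\label{Lup}
Let $0<\eps<1$, and let $q:=\liminf_{n\to\infty}\P(|A\setminus A_0|\le\eps\zeta_n)$. Then $q\ge\P(\tau>t)$, and $q>0$.
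\end{lemma}

\begin{proof}
\emph{Step 1. The parameters.}
Fix $t'>t$, and fix $d$ with $t<md<t'$. Let $\eta\in(0,\frac12)$ be so small that $md/(1-\eta)<t'$. We use \eqref{par} with the following choices.

\emph{Case A: $b<\chi$.} Choose $a$ with $b<a<\min(\chi,\gamma)$, and such that also $a>\gamma/r$ if $\chi>\gamma/r$. Let $\kappa:=\eta K^{a-b}$.

\emph{Case B: $b\ge\chi$.} Choose $a$ with $1/r<a<\gamma$, using \eqref{cases}. Let $\kappa:=\eta$.

In both cases $\bar s\le\eta$ and $s_v\ge\eta v^{-a}$. By (E2), \eqref{ass} holds with $C_0=1$ once $K$ is large. In this proof, an event is called \emph{likely} if the probability of its complement tends to $0$ when we take $\limsup$ over $n$, then $\limsup$ over $K$, and finally let $\eta\to0$.

\emph{Step 2. Coupling with the limit process.}
We use the processes $\xi_1,\dots,\xi_K$ to carry out step (4) of the exploration. Keep a clock, started at $0$. To reveal an incomplete edge from $u$, set a fresh exponential alarm with rate $\phi((K,u)\setminus R)$. Advance the clock until the alarm rings or one of the processes $\xi_v$, $v\in[K]\setminus R$, jumps. If $\xi_v$ jumps first, the edge ends at $v$. If the alarm rings first, the endpoint is chosen in $(K,u)\setminus R$ with probability proportional to $\phi$. By the strong Markov property, this gives the correct law \eqref{cond}.

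Given the past, the advance of the clock is exponential with mean at most $1/((1-\eta)S_{u-1})$. These means are at most $2/S_K$, and by \eqref{T2} their sum is at most $md/(1-\eta)$. Hence the final reading $T$ of the clock is at most $md/(1-\eta)$ plus a centred martingale with variance at most $4md/S_K$. It follows that $T\le t'$ is likely.

It is also likely that the core contains no seed. A core vertex $v$ receives at most $\xi_v(T)$ hits from above. By induction over the rounds, it is therefore likely that
\begin{equation}\label{core}
A^*\cap[K]\subseteq D_K(t').
\end{equation}

\emph{Step 3. The outer vertices.}
By \eqref{sums} and Chebyshev's inequality,
\[
\sum_{u\in A_0,\ u\ge2}\frac1{S_{u-1}}\pto\frac tm<d.
\]
By \eqref{e3}, w.h.p.\ the seeds use at most half of what \eqref{T1} allows.

In Case A, \eqref{e1} gives $\E X'\le C\eta^{r-1}$. If $r<m$, the first part of \eqref{e2} gives $\E X\le C\eta^rK^{\gamma-br}=C\eta^r$. If $r=m$, the second part gives $\E X\le C\eta^{r-1}$. So \eqref{T2} is likely to hold for $A^*$. The last term in the parentheses in \eqref{e4} is at most $\phi(A^*\cap[K])/(\eta K^{\chi-b})$. Hence, outside an unlikely event, $A^*$ satisfies \eqref{T1} as soon as
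\begin{equation}\label{light}
\phi(A^*\cap[K])\le\eta^2K^{\chi-b}.
\end{equation}

In Case B, $\E|V^*|\le C\sum_{v>K}v^{-ar}$, so $V^*=\emptyset$ is likely. Hence, outside an unlikely event, $A^*$ satisfies \eqref{T1} and \eqref{T2} as soon as
\begin{equation}\label{empty}
A^*\cap[K]=\emptyset.
\end{equation}

In both cases, for fixed $K$ and $\eta$,
\[
\E|V^*|=O(n^{1-ar}+\log n)=o(\zeta_n),
\]
because $ar>\gamma$ unless $r=m$ and $\chi\le1/(m+1)$. Thus $|A^*\setminus A_0|\le K+|V^*|\le\eps\zeta_n$ is likely.

\emph{Step 4. The first claim.}
By Lemma~\ref{Lsparse}, the set $D_K(t')$ satisfies \eqref{light} in Case A, or \eqref{empty} in Case B, with probability at least $\P(\tau>t')-o(1)$ as $K\to\infty$. Combining this with \eqref{core}, Step 3 and \eqref{noabort}, we obtain $q\ge\P(\tau>t')$. Now let $t'\downarrow t$.

\emph{Step 5. The second claim.}
Modify the exploration by declaring that core vertices never become known. Lemmas \ref{Lbasic} and \ref{Lest} and the estimates above remain valid, and now \eqref{light} and \eqref{empty} hold trivially. Also, $\sum_{v\le K}\xi_v(t')$ is Poisson with mean $t'S_K=o(K)$. We can therefore fix $\eta$ and $K$ so that, for all large $n$, the following all hold with probability at least $\frac12$:
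\begin{itemize}
\item the core contains no seed;
\item the modified exploration finishes, with $|V^*|\le\eps\zeta_n$;
\item the core receives at most $K$ hits.
\end{itemize}

The modified exploration never uses the information about which core vertex is hit. So the successive core vertices that are hit form an i.i.d.\ sequence with law $\phi_v/S_K$, independent of the event just described. With probability $K!\prod_{v\le K}(\phi_v/S_K)>0$, the first $K$ terms of this sequence are distinct. In that case every core vertex has at most one edge to $A^*$. As $r\ge2$, the set $A^*$ is then closed under the original infection rule, and $A=A^*$. Hence $q>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlim}]
We now average over the environment. Lemmas \ref{Llow} and \ref{Lup} and Fatou's lemma give, for $p=\lambda n^{-\gamma}$,
\begin{align}
\liminf_{n\to\infty}\P(A=[n])&\ge\P(\Theta<\lambda),\label{f1}\\
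\liminf_{n\to\infty}\P(|A\setminus A_0|\le\eps\zeta_n)&\ge\P(\Theta>\lambda).\label{f2}
\end{align}
Moreover, the left-hand side of \eqref{f2} is positive. The two events occur together with probability $o(1)$, since $\eps<1$ and $|A_0|=o(n)$ w.h.p. If $\P(\Theta=\lambda)=0$, the right-hand sides add up to $1$, and \eqref{dich} follows. Since $\{A=[n]\}=\{n^\gamma p^*\le\lambda\}$, we also obtain \eqref{tlim}.

We saw after \eqref{Theta} that $\Theta<\infty$ a.s.\ and that $\P(\Theta<\lambda)>0$. The positivity in \eqref{f2}, together with \eqref{f1}, gives $\P(\Theta<\lambda)<1$ for every $\lambda$, and hence also $\P(\Theta\le\lambda)<1$. Finally, Theorem~\ref{Tsub} implies that $\P(n^\gamma p^*\le\lambda_n)\to0$ for every positive sequence $\lambda_n\to0$. By \eqref{f1}, $\P(\Theta=0)=0$.
\end{proof}

\begin{remark}
Let $r<m$ and $\chi\le1/(r+1)$. Then $\sum_v\phi_v^r<\infty$ by (E2) and \eqref{cases}, so a.s.\ there is a first time at which some $\xi_v$ reaches $r$. By Lemma~\ref{Lsparse}(ii), applied to all rational $t$, this time equals $\tau$. Consequently, with $w_v:=m\phi_v/(\gamma\sigma)$,
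\begin{equation}\label{explicit}
\P(\Theta>\lambda)=\E\prod_{v=1}^\infty\Bigl(e^{-\lambda w_v}\sum_{j=0}^{r-1}\frac{(\lambda w_v)^j}{j!}\Bigr).
\end{equation}
\end{remark}

\section{The model with self-loops}\label{Sloop}

In the version used in \cite{AF}, vertex $1$ starts with $m$ loops, and an edge from a later vertex $j$ may be a loop too. The conditional probability of this is $O(1/j)$, and it depends only on $j$ and on which of the earlier edges from $j$ were loops. An edge that is not a loop chooses an older vertex as in Definition~\ref{Dgraph}, where a loop adds $2$ to the degree. Loops play no part in the spread of the infection.

\begin{theorem}
Theorem~\ref{Tsub} holds for this model. If $r<m$, then so does Theorem~\ref{Tlim}, with $\Theta$ defined by \eqref{Theta} from the infinite graph of this model.
\end{theorem}

\begin{proof}
Let $N_j$ be the number of loops at $j$. These numbers are independent, with $\P(N_j\ge1)=O(j^{-1})$ and $\P(N_j\ge2)=O(j^{-2})$. Condition on all of them. Just after vertex $j\ge2$ has been added, its degree is $m+N_j$, and the total degree of $[j-1]$ is $(2j-1)m-N_j$. From then on, the edges that end in $[j]$ are divided between $j$ and $[j-1]$ by a P\'olya urn. As explained in \cite[Section 12]{JL}, Theorem~\ref{Turn} therefore holds with $m_u=m-N_u$ edges from $u$ to older vertices, and with conditionally independent variables
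\[
B_j\sim\operatorname{Beta}\bigl(m+N_j+\rho,\,(2j-1)m-N_j+(j-1)\rho\bigr).
\]

We include $(N_j)$ in the environment. The pairs $(N_j,B_j)$ are independent and \eqref{Bmom} still holds, so (E1) and (E2) follow as before. Since $\sum_j\P(N_j\ge1)/j<\infty$, Kronecker's lemma shows that the vertices with a loop a.s.\ have density zero. By the Borel--Cantelli lemma, only finitely many vertices have two or more loops. Hence (E3) holds when $r<m$.

Sections \ref{Sbasic}, \ref{Ssub} and \ref{Swin} use nothing about the graph except \eqref{land}, the conditional independence of the edges, and (E1)--(E3). The proof of Theorem~\ref{Tsub} uses from (E3) only that $m_u\le m$. This completes the proof.
\end{proof}

\end{document}
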